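\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tn}{\tilde n}
\newcommand{\tm}{\tilde m}
\newcommand{\bk}{{\bf k}}
\newcommand{\chis}{\langle\hat\chi^2\rangle}

\begin{document}

\title{Condensate density of the dilute Bose gas to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the condensate density of the three-dimensional dilute Bose gas one order beyond the Bogoliubov and Popov theories, at zero and nonzero temperature. The universal part of the second-order quantum depletion is $(4\pi+64/3\pi)\,na^3$. At nonzero temperature, the correction is expressed in closed form through the quasicondensate density and the phase fluctuations.
\end{abstract}

\maketitle

In Ref.~\cite{paper} and its erratum, Al Khawaja, Andersen, Proukakis, and Stoof obtained the condensate density $n_c$ of a dilute Bose gas in two steps. Density fluctuations determine a quasicondensate density $n_0$, and phase fluctuations then reduce it to $n_c=n_0e^{-\chis}$. In three dimensions, and with $\hbar=m=k_B=1$, the two quantities follow from
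\begin{eqnarray}
n&=&n_0+\int_\bk\left[\frac{\epsilon-\omega}{2\omega}+\frac{gn_0}{2\epsilon}+\frac{\epsilon}{\omega}N(\omega)\right],\label{n0}\\
\chis&=&g\int_\bk\left[\frac{1+2N(\omega)}{2\omega}-\frac1{2\epsilon}\right].\label{chi}
\end{eqnarray}
Here $n$ is the total density, $g=4\pi a$ with $a$ the scattering length, $\epsilon=k^2/2$, and $\omega=[\epsilon(\epsilon+2gn_0)]^{1/2}$. The Bose function at temperature $T$ is $N(\omega)$, and $\int_\bk=\int d^dk/(2\pi)^d$. We have made the ultraviolet subtraction at zero energy, as in Ref.~\cite{capo}, whereas Ref.~\cite{paper} makes it at energy $-2\mu$. This choice does not affect $n_c$ at first order in the small parameter
\[
s=\sqrt{na^3/\pi}\;.
\]
At $T=0$ one finds $n-n_0=32ns/3$ and $\chis=-8s$, which combine to Bogoliubov's depletion $8s/3$~\cite{bog}. (The last formula of the arXiv version of the erratum has $32/3$ in place of $8/3$.) This leading term has been measured~\cite{lopes}, and proofs of it in the thermodynamic limit have recently appeared~\cite{openai}.

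The next term has been known only in part. Braaten, Hammer, and Hermans~\cite{bhh} wrote down the expansion through order $(na^3)^{3/2}$, but left the universal coefficient of $na^3$ undetermined. Tan~\cite{tan} found that the depletion also contains a nonuniversal term $\nu n$ at that order, where
\begin{equation}
\nu=\int d^3r\left\{[1-\phi(r)]^2-\frac{a^2}{r^2}\right\}\label{nu}
\end{equation}
and $\phi\to1-a/r$ is the zero-energy scattering solution. He too left the universal constant open. Two other proposals for the universal term, a logarithm~\cite{schakel} and the coefficient $2(\pi-8/3)$~\cite{kim}, disagree with each other. In two dimensions, Pastukhov~\cite{past} obtained the corresponding ground-state constant by numerical integration. At nonzero temperature, the most accurate systematic analytic treatments known to us stop at one loop~\cite{capo}.

Here we calculate the complete term of order $s^2$ in three dimensions, for any fixed value of $t=T/gn$. We take a repulsive central potential $v(r)$ of finite range, which may have a hard core. The results are Eqs.~(\ref{main}) and (\ref{zero}) below.

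We first add to the Hamiltonian a term $\lambda\sum_{\bk\neq0}\hat a_\bk^\dagger\hat a_\bk$ with $\lambda>0$. If $f$ is the free energy density at fixed $n$ and $T$, then
\begin{equation}
n-n_c=\left.\frac{\partial f}{\partial\lambda}\right|_{\lambda\to0^+}.\label{hf}
\end{equation}
The new term replaces $\epsilon$ by $e=\epsilon+\lambda$ for every noncondensed particle, and so it also regulates the infrared. We calculate $f$ in the effective theory with a contact interaction, using dimensional regularization~\cite{bn,bhh}. At fixed $T/gn$ and $\lambda/gn$, the $L$-loop term is of order $gn^2s^L$.

The contact coupling depends on $\lambda$, because two particles that scatter out of the condensate now do so at energy $-\kappa^2=-2\lambda$. For the true potential, their amplitude is
\[
T^{\rm 2B}=\min_w\int d^3r\left[|\nabla w|^2+\kappa^2w^2+v(1-w)^2\right].
\]
The minimizer obeys $(-\nabla^2+\kappa^2)w=v(1-w)$. It equals $Ce^{-\kappa r}/r$ outside the range of $v$, and $1-\phi+O(\kappa)$ inside. Integrating its equation gives $T^{\rm 2B}=\kappa^2\int w=4\pi C+O(\kappa^2)$. By stationarity,
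\[
\frac{dT^{\rm 2B}}{d\kappa^2}=\int d^3r\,w^2=\frac{(T^{\rm 2B})^2}{8\pi\kappa}+\nu+O(\kappa)\;,
\]
and therefore $T^{\rm 2B}=g+g^2\kappa/4\pi+(g^3/16\pi^2+\nu)\kappa^2+O(\kappa^3)$. A contact coupling $g_\lambda$ gives $g_\lambda/(1-g_\lambda\kappa/4\pi)$ for the same amplitude. Matching the two yields $g_\lambda=g+2\nu\lambda$, which adds $\nu\lambda n^2$ to $f$ and reproduces Tan's term.

No other short-distance parameter enters Eq.~(\ref{hf}) at this order. The three-body coupling, and the dependence of the two-body vertex on the chemical potential $\mu$, contribute to $f$ at order $s^2$ only a multiple of $n^3$ that is independent of $\lambda$. Vertices with gradients vanish for a uniform field and first contribute at order $s^3$. Up to a $\lambda$-independent term, we thus have $f=gn^2/2+f_1+f_2+\nu\lambda n^2$, where $f_1$ and $f_2$ are the one- and two-loop terms for the coupling $g$.

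From now on we write $y=gn$ and $\omega=[e(e+2y)]^{1/2}$. The one-loop term and the normal and anomalous averages are
\begin{eqnarray*}
f_1&=&\int_\bk\left[\frac{\omega-e-y}{2}+\frac{y^2}{4\epsilon}+T\ln\left(1-e^{-\omega/T}\right)\right],\\
\tn&=&\int_\bk\left[(e+y)u-\frac12\right],\qquad
\tm=-y\int_\bk\left[u-\frac1{2\epsilon}\right],\qquad u\equiv\frac{1+2N(\omega)}{2\omega}\;.
\end{eqnarray*}
The subtractions integrate to zero in dimensional regularization. Setting $n'=\tn+\tm$, we have $\partial_\lambda f_1=\tn$ and $\partial_yf_1=n'$, so that
\begin{equation}
\partial_\lambda n'=\partial_y\tn\;.\label{maxwell}
\end{equation}
With $\lambda=0$ and $y$ replaced by $gn_0$, Eqs.~(\ref{n0}) and (\ref{chi}) read $n=n_0+n'$ and $\chis=-\tm/n_0$.

To find $f_2$, we replace the zero mode by a number~\cite{hp} and make the grand potential density plus $\mu n$ stationary in $n_c$ and $\mu$. For $n_c=n+\delta n$ and $\mu=y+\delta\mu$, the tree and one-loop terms change by
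\[
\tfrac12g\,\delta n^2-\delta\mu\,\delta n-\tn\,\delta\mu+g(2\tn+\tm)\,\delta n\;.
\]
This is stationary at $\delta n=-\tn$, where it equals $g\tn^2/2-g\tn(2\tn+\tm)$. The quartic interaction adds $g(2\tn^2+\tm^2)/2$. Hence
\begin{equation}
f_2=\frac g2\left(\tm^2-2\tn\tm-\tn^2\right)+f_s\;,\label{f2a}
\end{equation}
where $f_s$ is the sunset diagram with two cubic vertices.

If the noncondensed field is written as $(\xi+i\eta)/\sqrt2$, the cubic interaction is $g\sqrt{n/2}\,\xi(\xi^2+\eta^2)$. At Matsubara frequency $\Omega$ the propagators are
\[
\langle\xi\xi\rangle=eP\;,\qquad\langle\eta\eta\rangle=\bar eP\;,\qquad\langle\eta\xi\rangle=-\langle\xi\eta\rangle=\Omega P\;,
\]
with $\bar e=e+2y$ and $P=1/(\Omega^2+\omega^2)$. Wick's theorem gives
\begin{eqnarray}
f_s&=&-\frac{g^2n}{4}\,T^2\sum_{\Omega_1,\Omega_2}\int_{\bk_1}\int_{\bk_2}
\left[6e_1e_2e_3+2e_1\bar e_2\bar e_3+(12e_1-4\bar e_1)\Omega_2\Omega_3\right]P_1P_2P_3\nonumber\\
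&=&-\frac{g^2n}{6}\,T^2\sum_{\Omega_1,\Omega_2}\int_{\bk_1}\int_{\bk_2}{\cal N}\,P_1P_2P_3\;,\label{fs}
\end{eqnarray}
where the three momenta and the three frequencies each add to zero. The frequency sums converge absolutely. In the second line we have symmetrized the numerator,
\[
{\cal N}=12\sigma_3+4y\sigma_2+4y^2\sigma_1+4\sum_l(e_l-y)\Omega_i\Omega_j\;.
\]
Here $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric polynomials of $e_1,e_2,e_3$, and $i,j$ label the two lines other than $l$. At $T=0$ and $\lambda=0$, Eqs.~(\ref{f2a}) and (\ref{fs}) reduce to the two-loop energy of Braaten and Nieto~\cite{bn}.

The calculation can be completed analytically because of the identity
\begin{equation}
{\cal N}=2\sum_lb_l\,(\Omega_l^2+\omega_l^2)+2(\sigma_1+3y)\Delta\;,\qquad
b_l=y+2e_l-\sigma_1\;,\qquad\Delta=4\sigma_2-\sigma_1^2\;.\label{id}
\end{equation}
To verify it, note that $\Omega_l^2=-\Omega_l(\Omega_i+\Omega_j)$ and $b_i+b_j=2(y-e_l)$. Thus $2\sum_lb_l\Omega_l^2$ is exactly the frequency-dependent part of ${\cal N}$. Next, $\sum_le_l^2=\sigma_1^2-2\sigma_2$ and $\sum_le_l^3=\sigma_1^3-3\sigma_1\sigma_2+3\sigma_3$ give
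\[
2\sum_lb_l\omega_l^2=12\sigma_3+4y^2\sigma_1+6y\sigma_1^2-20y\sigma_2+2\sigma_1^3-8\sigma_1\sigma_2\;.
\]
Adding $2(\sigma_1+3y)\Delta$ leaves $12\sigma_3+4y\sigma_2+4y^2\sigma_1$, as required.

Each term of the sum in Eq.~(\ref{id}) cancels one propagator. We have $b_3=y-\lambda+\bk_1\cdot\bk_2$, whose last term averages to zero, and $T\sum_\Omega\int_\bk P=-\tm/y$. These terms therefore contribute $-g(1-\lambda/y)\tm^2$ to $f_s$, and Eq.~(\ref{f2a}) becomes
\begin{equation}
f_2=-\frac g2\,n'^2+\frac{\lambda\tm^2}{n}-\frac{g^2n}{3}X(\lambda)\;,\label{f2}
\end{equation}
with
\[
X(\lambda)=\int_{\bk_1}\int_{\bk_2}\Delta\,Y\;,\qquad Y=(\sigma_1+3y)S\;,\qquad S=T^2\sum_{\Omega_1,\Omega_2}P_1P_2P_3\;.
\]
The function $X$ is the only remaining two-loop integral. We need only its slope at $\lambda=0$, and we now show that in three dimensions
\begin{equation}
X'(0)=-\frac{3y}{16\pi^2}\label{slope}
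\end{equation}
at every temperature.

Since $\lambda$ enters only through the $e_i$, the derivative acts on the integrand as $D=\sum_i\partial/\partial e_i$, and $D\Delta=2\sigma_1$. We first check that $\lambda$ may be set to zero after differentiating. Order the lines so that $e_1\le e_2\le e_3$, which implies $e_3\le4e_2$ by the triangle inequality. In imaginary time,
\begin{equation}
S=\int_0^{1/T}d\tau\,G_1G_2G_3\;,\qquad G(\tau)=\frac{(1+N)e^{-\omega\tau}+Ne^{\omega\tau}}{2\omega}\le u\;.\label{tau}
\end{equation}
It follows that $S\le u_1u_2/\omega_3^2$, which is $O(1/e_1e_2e_3)$ at bounded momenta. Moreover, $0\le\Delta\le4e_1e_2$, and $|\partial P/\partial e|\le2P/e$ implies $|\partial S/\partial e_i|\le2S/e_i$. Together these give $D(\Delta Y)=O(1/\epsilon_1\epsilon_2)$ uniformly in $\lambda$, which is integrable in the infrared for $d>2$. The expansion at large momenta is regular in $\lambda$, so the limit can be taken under the integral.

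At $\lambda=0$, the polynomial $\Delta=k_1^2k_2^2-(\bk_1\cdot\bk_2)^2$ is the Gram determinant of the loop momenta, and it also appears in the integration measure. For any function $F$ of the three energies,
\begin{equation}
\int_{\bk_1}\int_{\bk_2}F=c_d\int_{\Delta>0}d\epsilon_1d\epsilon_2d\epsilon_3\,\Delta^{(d-3)/2}F\;,\qquad
c_d=\frac{4\pi^{d-1/2}}{(2\pi)^{2d}\,\Gamma(\frac d2)\Gamma(\frac{d-1}2)}\;.\label{measure}
\end{equation}
We now use
\[
\Delta^{(d-3)/2}D(\Delta Y)=D\!\left(\Delta^{(d-1)/2}Y\right)+(3-d)\,\Delta^{(d-3)/2}\sigma_1Y\;.
\]
The total derivative has no flux through the cone $\Delta=0$. By the bounds above it has none at the apex either, and the flux at infinity vanishes in dimensional regularization. Consequently,
\begin{equation}
X'(0)=(3-d)\int_{\bk_1}\int_{\bk_2}\sigma_1Y\;.\label{ibp}
\end{equation}
In three dimensions only the ultraviolet pole of the last integral matters.

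To isolate this pole, we define $h=1/(k^2+2y)$, so that $u-h=O(e^{-3})$ at large $e$. When $e_3$ is large, $e_2$ is also large, and Eq.~(\ref{tau}) gives
\[
S=\frac1{4\omega_1\omega_2\omega_3}\left[\frac{1+N(\omega_1)}{\omega_2+\omega_3+\omega_1}+\frac{N(\omega_1)}{\omega_2+\omega_3-\omega_1}\right]
\]
up to exponentially small corrections. Since $0<e+y-\omega\le y^2/(e+y)$, we find uniformly in $e_1\le e_2$ that
\begin{equation}
Y=2u_1h_2h_3\left[1+O\!\left(\frac1{(e_1+y)e_3}\right)\right].\label{asym}
\end{equation}
We then write
\begin{equation}
\sigma_1Y=u_1u_2+u_1u_3+u_2u_3-6y\,h_1h_2h_3+R\;.\label{split}
\end{equation}
Inserting Eq.~(\ref{asym}) and $2\sigma_1=\sum_ih_i^{-1}-6y$ shows that, for large $e_3$,
\[
R=h_2h_3\,(u_1-h_1)(h_1^{-1}-6y)+O\!\left(\frac{u_1}{(e_1+y)e_3^2}\right)=O\!\left(\frac{u_1}{(e_1+y)e_3^2}\right).
\]
At bounded momenta $R=O(1/\epsilon_1\epsilon_2)$. Thus $R$ is absolutely integrable for $2<d<4$ and has no pole. The first three terms of Eq.~(\ref{split}) integrate to $3\tm^2/y^2$, which is also finite.

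The fourth term is the ordinary massive sunset integral. In position space it is the integral of a product of three Yukawa functions, and its short-distance part gives
\begin{equation}
\int_{\bk_1}\int_{\bk_2}\prod_{i=1}^3\frac1{k_i^2+M_i^2}=\frac1{16\pi^2}\left[\frac1{2(3-d)}-\ln(M_1+M_2+M_3)+{\rm const}\right].\label{sunset}
\end{equation}
Equation~(\ref{ibp}) therefore yields $X'(0)=-6y/32\pi^2$, which is Eq.~(\ref{slope}).

We can now differentiate Eq.~(\ref{f2}). The term $\lambda\,\partial_\lambda\tm^2$ drops out, because $\partial_\lambda\tm$ grows at most as $\lambda^{-1/2}$. Using Eqs.~(\ref{hf}) and (\ref{maxwell}), together with $g^3/16\pi^2=4\pi a^3$, we arrive at
\begin{equation}
n-n_c=\tn-gn'\,\partial_y\tn+\frac{\tm^2}{n}+(4\pi a^3+\nu)\,n^2\;,\label{dep}
\end{equation}
where all quantities are evaluated at $y=gn$ and $\lambda=0$. To this order, the first two terms are just $\tn$ evaluated at $y=g(n-n')=gn_0$. In terms of the solution of Eqs.~(\ref{n0}) and (\ref{chi}), the condensate density through order $s^2$ is therefore
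\begin{equation}
n_c=n_0\left[1-\chis-\chis^2-(4\pi a^3+\nu)\,n_0\right].\label{main}
\end{equation}
The exponential $e^{-\chis}$ would give $+\chis^2/2$ at second order. The exponent must thus be corrected by $-\frac32\chis^2$ and by the temperature-independent term $-(4\pi a^3+\nu)n_0$.

For an explicit form, we put $\tn=nsA(t)$ and $\tm=nsB(t)$, where
\[
A=\frac83+4\int_0^\infty\frac{dp\,p^2(1+p^2/2)}{E\,(e^{E/t}-1)}\;,\qquad
B=8-4\int_0^\infty\frac{dp\,p^2}{E\,(e^{E/t}-1)}\;,
\]
and $E=p\sqrt{1+p^2/4}$. Equation~(\ref{dep}) then reads
\begin{equation}
\frac{n-n_c}{n}=As+\left[B^2-(A+B)\left(\frac32A-t\frac{dA}{dt}\right)\right]s^2+(4\pi a^3+\nu)\,n\;.\label{explicit}
\end{equation}
At zero temperature the square bracket equals $64/3$, and we obtain
\begin{equation}
\frac{n-n_c}{n}=\frac{8}{3\sqrt\pi}\sqrt{na^3}+\left(4\pi+\frac{64}{3\pi}\right)na^3+\nu n+O\!\left((na^3)^{3/2}\ln na^3\right),\label{zero}
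\end{equation}
where the form of the remainder is that found in Ref.~\cite{bhh}.

This fixes the constants left open before. They are $d'=1/4+4/(3\pi^2)$ in the notation of Ref.~\cite{bhh}, and $C^x=-4\pi-64/(3\pi)\simeq-19.36$ in that of Ref.~\cite{tan}. There is no logarithm at order $na^3$, contrary to Ref.~\cite{schakel}, and the coefficient differs from that of Ref.~\cite{kim}. For hard spheres $\nu=-8\pi a^3/3$, so the full second-order term is
\[
\left(\frac{4\pi}{3}+\frac{64}{3\pi}\right)na^3\simeq10.98\,na^3\;.
\]
At $na^3=10^{-4}$ this is about $7\%$ of the Bogoliubov depletion.

The calculation passes three independent tests. The first concerns the constant $4\pi$, which arose from a pole multiplying a zero. The same mechanism operates in the ground-state energy in one dimension, where $\Delta$ vanishes identically. Equation~(\ref{measure}) shows that $X(0)$ in $d$ dimensions equals $4\pi^2d(d-1)$ times the integral of $Y$ in $d+2$ dimensions. By Eqs.~(\ref{asym}) and (\ref{sunset}), that integral has the pole $1/[16\pi^2(1-d)]$, so $X(0)=-1/4$ for $d=1$. With the one-dimensional value $n'=-\sqrt y/\pi$, Eq.~(\ref{f2}) gives
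\[
f_2=\frac{g^2n}{2}\left(\frac16-\frac1{\pi^2}\right).
\]
This is exactly the second-order term of the Bethe-ansatz solution~\cite{ll}.

The second test concerns low temperatures, where superfluid hydrodynamics requires $n_c(T)=n_c(0)[1-T^2/12nc]$, with $c$ the exact sound velocity~\cite{ferrell}. Inserting $n_c(0)=n(1-8s/3)$ and Beliaev's $c=\sqrt y\,(1+8s)$~\cite{beliaev} predicts
\[
n_c(0)-n_c(T)=\frac{T^2}{12\sqrt y}\left(1-\frac{32}{3}s\right).
\]
In Eq.~(\ref{explicit}) we have $A\simeq8/3+\delta$ and $B\simeq8-\delta$, with $\delta=2\pi^2t^2/3$ and $ns\delta=T^2/12\sqrt y$. The square bracket then changes by $(-16+16/3)\delta=-32\delta/3$, as required.

The third test concerns the classical contribution, in which all Matsubara frequencies are zero. The summand of Eq.~(\ref{fs}) is then $9/\bar e_1\bar e_2\bar e_3+\sum_l1/\bar e_le_ie_j$, and Eq.~(\ref{sunset}) integrates it directly. Including the factor $T^2$, the result is
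\[
-\frac{T^2}{2\pi^2}\left[9\ln3M+3\ln(M+2\kappa)\right]+{\rm const}
={\rm const}-\frac{3T^2\kappa}{2\pi^2\sqrt y}+O(\kappa^3)\;,
\]
where $M^2=4y+\kappa^2$. The factorized part of Eq.~(\ref{id}) alone gives $3T^2(y-\lambda)(M-\kappa)^2/8\pi^2y^2$, which has the same expansion apart from the constant. So the classical part of $X$ has no term linear in $\lambda$, in agreement with the temperature independence of Eq.~(\ref{slope}).

We end with the limits of these results. They are the second-order terms of the loop expansion, derived in the same framework as the second-order energy~\cite{bn}, and we have not bounded the remainder rigorously in the sense of Ref.~\cite{openai}. The expansion is at fixed $T/gn$ and does not describe the critical region. Finally, the closed form is special to three dimensions, where the prefactor in Eq.~(\ref{ibp}) vanishes. In two dimensions a genuine two-loop integral remains, and we add nothing to the result of Ref.~\cite{past}.

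\section*{Acknowledgments}
Several of the tools used here are borrowed. The two-loop framework is that of Braaten and Nieto~\cite{bn}, and the term $\nu n$ is due to Tan~\cite{tan}. The depletion has been obtained as a derivative of the energy in Refs.~\cite{past,cjl}, among others. Integration by parts with the Gram determinant, and shifts of the dimension, come from the theory of Feynman integrals~\cite{baikov}.

\begin{thebibliography}{99}
\bibitem{paper} U. Al Khawaja, J. O. Andersen, N. P. Proukakis, and H. T. C. Stoof, Phys. Rev. A {\bf 66}, 013615 (2002); Erratum, arXiv:cond-mat/0209120.
\bibitem{capo} B. Capogrosso-Sansone, S. Giorgini, S. Pilati, L. Pollet, N. Prokof'ev, B. Svistunov, and M. Troyer, New J. Phys. {\bf 12}, 043010 (2010).
\bibitem{bog} N. N. Bogoliubov, J. Phys. (USSR) {\bf 11}, 23 (1947).
\bibitem{lopes} R. Lopes, C. Eigen, N. Navon, D. Cl\'ement, R. P. Smith, and Z. Hadzibabic, Phys. Rev. Lett. {\bf 119}, 190404 (2017).
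\bibitem{openai} OpenAI, {\it Quantum Depletion and Momentum Distribution in the Dilute Hard-Sphere Bose Gas} and {\it Quantum Depletion for Fixed Bounded Repulsive Potentials}, preprints (October 2026), github.com/openai/math.
\bibitem{bhh} E. Braaten, H.-W. Hammer, and S. Hermans, Phys. Rev. A {\bf 63}, 063609 (2001); see Eq.~(38) of arXiv:cond-mat/0012043.
\bibitem{tan} S. Tan, Phys. Rev. A {\bf 78}, 013636 (2008); see Eqs.~(14) and (119) of arXiv:0709.2530. In his notation, $\nu=-2\,{\rm Re}\,u_0-2\pi a^2r_s$.
\bibitem{schakel} A. M. J. Schakel, arXiv:1007.3452.
\bibitem{kim} {\it Higher order terms in the condensate fraction of a homogeneous and dilute Bose gas}, arXiv:0709.1311.
\bibitem{past} V. Pastukhov, arXiv:1803.05242.
\bibitem{bn} E. Braaten and A. Nieto, Eur. Phys. J. B {\bf 11}, 143 (1999); see Eq.~(51) of arXiv:cond-mat/9712041.
\bibitem{hp} N. M. Hugenholtz and D. Pines, Phys. Rev. {\bf 116}, 489 (1959).
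\bibitem{ll} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963); C. A. Tracy and H. Widom, J. Phys. A {\bf 49}, 294001 (2016).
\bibitem{ferrell} R. A. Ferrell, N. Menyh\'ard, H. Schmidt, F. Schwabl, and P. Sz\'epfalusy, Ann. Phys. (N.Y.) {\bf 47}, 565 (1968).
\bibitem{beliaev} S. T. Beliaev, Sov. Phys. JETP {\bf 7}, 299 (1958).
\bibitem{cjl} E. A. Carlen, I. Jauslin, and E. H. Lieb, SIAM J. Math. Anal. {\bf 53}, 5322 (2021).
\bibitem{baikov} P. A. Baikov, Phys. Lett. B {\bf 385}, 404 (1996); O. V. Tarasov, Phys. Rev. D {\bf 54}, 6479 (1996).
\end{thebibliography}

\end{document}
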